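\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cR{\mathcal{R}}
\def\uu{\mathsf{u}}
\def\dd{\mathsf{d}}
\DeclareMathOperator{\Cp}{cap}

\begin{document}
\title[Loopless maps and triangulations with a boundary]{Bijective links between loopless maps and triangulations with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rooted loopless maps with $n$ edges are equinumerous to rooted triangulations with $n$ inner
vertices, and non-separable maps are equinumerous to irreducible triangulations. We show that
these are the smallest cases of an identity that holds for every boundary length and respects
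distances. Maps with a boundary of length $p$, with $c$ inner corners and no inner loop, are put
in bijection with simple triangulations having $c$ inner faces and a boundary of length $p+2$
that visits the root vertex once. The distance from the root to each boundary corner increases
by exactly one. The bijection also keeps track of the root degree and of non-separability. It
extends to maps with a marked vertex, and to maps with two boundaries, whose lengths and
separating girth it preserves. The main step is a decomposition of non-separable slices into
ternary trees.
\end{abstract}

\maketitle

\section{Introduction}
Families of planar maps with quite different definitions sometimes share a counting sequence.
Tutte~\cite{Tu62} counted rooted (simple) triangulations with $n$ inner vertices, Walsh and
Lehman~\cite{WL75} counted rooted loopless maps with $n$ edges, and the answer is in both cases
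\begin{equation}\label{eq:an}
a_n=\frac{2(4n+1)!}{(n+1)!\,(3n+2)!}.
\end{equation}
A second coincidence, pointed out by Fusy~\cite{Fu10}, lies inside the first: for $n\geq2$ there
are as many rooted non-separable maps with $n$ edges as rooted irreducible triangulations of the
4-gon with $n+3$ vertices.

Several bijective explanations are available. Wormald~\cite{Wo80} gave a recursive proof of the
first coincidence that controls the degree of the root vertex. Fusy~\cite{Fu10} proved the second
by a local rule on orientations, and deduced the first by matching non-separable components with
irreducible components. Fang~\cite{Fa18} later found a non-recursive bijection for the first,
based on depth-first explorations. Each family has also been encoded by trees of its own, by
Poulalhon and Schaeffer~\cite{PS06} for triangulations and by Bernardi and Fusy~\cite{BF12} for
loopless maps. As far as we know, none of these works relates the two families when both have a
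boundary of arbitrary length, or compares their distances.

In this article we prove that the two coincidences belong to a much larger correspondence.
Boundaries are not required to be simple cycles.
\begin{description}
\item[(i)] For all $p,c\geq0$, rooted maps with outer degree $p$, with $c$ inner corners and no
inner loop, are in bijection with rooted simple triangulations having outer degree $p+2$, $c$
inner faces, and a single outer corner at the root vertex. If the distances from the root along
the first boundary are $h_0,\ldots,h_p$, then along the second they are
$0,h_0+1,\ldots,h_p+1,0$. The number of inner corners at the root vertex is preserved
(Theorem~\ref{thm:main}).
\item[(ii)] Under this bijection, the inner faces of the map are all bounded by simple cycles if
and only if the triangulation has no separating triangle (Theorems~\ref{thm:reduced}
and~\ref{thm:main}).
\item[(iii)] The correspondence extends to maps with two boundaries, where it preserves both
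boundary lengths and the length of a shortest separating cycle. It also extends to maps with a
marked inner vertex, where it increases by one all the distances from that vertex to the boundary
(Theorem~\ref{thm:annular}).
\end{description}
The case $p=1$ of (i) is the first coincidence together with Wormald's refinement, and the case
$p=2$ of (ii) contains the second. Larger values of $p$ give further ones. For instance, for every
$k\geq1$, loopless maps with $n+k$ edges bounded by two geodesics of length $k$ are equinumerous
to triangulations with $2n$ inner faces bounded by two geodesics of length $k+1$.

We use the slice decomposition of Bouttier and Guitter~\cite{BG12,BG14}, which writes a map with
a boundary as a word in elementary slices, here called letters (Section~\ref{sec:prelim}). In
Section~\ref{sec:trees} we show that non-separable letters and irreducible triangulated letters
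are encoded by the same ternary trees, the triangulated letter being always one step deeper. For
triangulations this encoding, and the idea of moving the base of a slice, are due to Bouttier and
Guitter~\cite{BG14}; we give a proof in the form that we need. The encoding of non-separable
letters is the main new ingredient. Section~\ref{sec:reduced} deduces the bijection for (ii). In
Section~\ref{sec:loopless} we lift it to (i) by the substitution argument of~\cite{Fu10}, prove
(iii), and obtain~\eqref{eq:an} for loopless maps from pairs of quaternary trees. We were led to
the shift of distances by comparing the known two-point functions of general
maps~\cite{BFG14} and of triangulations~\cite{BG12,Gu15}. The limits of the correspondence are
discussed at the end.

\section{Preliminaries}\label{sec:prelim}
\subsection{Planar maps}
A \emph{map} is a connected graph embedded in the sphere, up to deformation, with a distinguished
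\emph{outer} face. It may have loops and multiple edges, and it is \emph{simple} if it has
neither. Vertices, edges and corners are \emph{outer} if they are incident to the outer face, and
\emph{inner} otherwise. A map is \emph{rooted} if an outer corner is marked; the vertex at this
corner is the \emph{root vertex}. The map reduced to one vertex is the \emph{vertex-map}. A
\emph{geodesic} is a shortest path. The \emph{profile} of a rooted map of outer degree $p$ is the
list $(h_0,\ldots,h_p)$ of the distances from the root vertex to the successive outer corners,
starting and ending at the root corner.

We consider four families.
\begin{itemize}
\item A map is \emph{inner-loopless} if no inner edge is a loop.
\item A map is \emph{reduced} if no inner face has two corners at the same vertex. It is then
inner-loopless: the face that borders an inner loop from outside would have two such corners.
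When the outer contour is a simple cycle, reduced means non-separable.
\item A map is \emph{triangulated} if it is simple and its inner faces have degree $3$. It is a
\emph{triangulation} if its outer degree is $3$ as well.
\item A map is \emph{irreducible} if it is triangulated and the interior of each 3-cycle is a face.
\end{itemize}
The \emph{size} of a map is its number of inner corners in the first two families, and its number
of inner faces in the last two.

\subsection{Slices}
A \emph{slice} is a map whose outer contour is cut into three consecutive walks, possibly of
length $0$: the \emph{base} from $A$ to $B$, the \emph{right side} from $B$ to the \emph{apex}
$O$, and the \emph{left side} from $O$ back to $A$. We read both sides towards $O$, and require:
\begin{description}
\item[(S1)] the left side is a geodesic from $A$ to $O$;
\item[(S2)] the right side is the only geodesic from $B$ to $O$;
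\item[(S3)] the two sides have no common vertex other than $O$.
\end{description}
The \emph{width} is the length of the base, the \emph{depth} is the length of the left side, and
the \emph{tilt} is the depth minus the length of the right side. The only slice of width $0$ is
the vertex-map, written $\varepsilon$. A slice of width $p$ has $p+1$ \emph{base corners}, one at
each position along the base, ends included.

To put a slice \emph{at level $k$} is to give each vertex $v$ the level
$\mathrm{dist}(v,O)-\mathrm{dist}(A,O)+k$. A corner has the level of its vertex. Thus the apex is
the unique lowest vertex, and the level drops by the tilt from $A$ to $B$.

A \emph{letter} is a slice of width $1$. There are two \emph{trivial} letters, each reduced to its
base edge: $\uu$, with $A=O$ and tilt $-1$, and $\dd$, with $B=O$ and tilt $1$. By (S2) and (S3),
$\uu$ is the only letter of tilt $-1$. Letters of tilt $0$ are \emph{flat} and letters of tilt $1$
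are \emph{descending}. The letters other than $\uu,\dd$ are \emph{proper}. The base of a proper
letter lies on neither side, so its outer contour is a simple cycle, and its apex carries an inner
corner.

The \emph{product} $\sigma\sigma'$ of two slices is obtained by identifying the end of the base of
$\sigma$ with the start of the base of $\sigma'$, and then zipping the right side of $\sigma$ with
the left side of $\sigma'$ until one of them is exhausted. The two bases are concatenated, and the
unzipped edges, if any, extend one of the two remaining sides. Both factors are submaps of the
product.

\begin{fact}[\cite{BG12,BG14}, see also {\cite[Section~2.2]{Bo19}}]\label{fact:words}
The product of two slices is a slice, and its levels restrict to levels on each factor. The
product is associative, and every slice of width $p$ is in a unique way a product of $p$ letters.
\end{fact}
The letters are found by cutting along the leftmost geodesics from the base corners to the apex.
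We therefore also call a slice a \emph{word}.

\begin{lemma}\label{lem:glue}
\textup{(a)} A product of slices is inner-loopless (resp.\ reduced, triangulated, irreducible) if
and only if each factor is.

\textup{(b)} If two base corners of a word are at the same vertex $v$, then no base corner
between them is lower than $v$.
\end{lemma}
\begin{proof}
(a) Inner faces are unaffected by the product, and no loop lies on a side. This settles the first
two properties. For the others it suffices to show that, if $\sigma$ and $\sigma'$ are simple,
then every cycle of length at most $3$ in $\sigma\sigma'$ lies in one factor. The zipped path
$\gamma$ is a geodesic in both factors, so an edge with both ends on $\gamma$ belongs to $\gamma$.
A cycle that lies in neither factor contains, in each factor, an arc that leaves $\gamma$ and
returns to it. Each of these two arcs has length at least $2$.

(b) In the factor between the two corners, $v$ lies on both sides. By (S3) it is the apex of this
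factor, hence its lowest vertex.
\end{proof}

\subsection{Capping a slice}
Let $w$ be a slice of tilt $j\in\{0,1,2\}$. Draw an edge $e$ from $A$ to $B$ that forms a new
inner face with the base. If $j\leq1$, take $e$ as the new base. If $j=2$, take the first edge of
the left side as the new base, and make $e$ the first edge of the right side. Call the result
$\Cp(w)$. Its inner corners are the inner corners and the base corners of $w$; we refer to all of
these as the \emph{corners of $w$}. For example $\Cp(\varepsilon)$ is a single loop.

\begin{lemma}\label{lem:cap}
Capping maps bijectively the slices of tilt $0$ onto the flat letters, the slices of tilt $1$ onto
the proper descending letters, and the slices of tilt $2$ onto the flat letters of positive depth.
The apex is unchanged. For $j\leq1$ the depth and all levels are unchanged; for $j=2$ the depth
decreases by one.
\end{lemma}
\begin{proof}
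If $j\leq1$, adding $e$ changes no distance to $O$. No geodesic from $B$ uses $e$, because $A$ is
not lower than $B$. Hence $\Cp(w)$ is a letter. Conversely, deleting the base of a proper letter
leaves a connected map in which (S1)--(S3) still hold.

Let $j=2$, and let $b$ be the length of the right side. A path from $A$ to $O$ avoiding $e$ has
length at least $b+2$. So the only geodesic from $A$ in $\Cp(w)$ is $e$ followed by the old right
side. The second vertex of the old left side is still at distance $b+1$ from $O$, since going
through $A$ takes $b+2$ steps. Hence $\Cp(w)$ is a flat letter of depth $b+1$.

Conversely, take a flat letter of depth $b+1\geq1$ and delete the first edge $BB'$ of its right
side. By (S2), $B$ is now at distance at least $b+2$ from $O$, so the old base followed by the old
left side is a geodesic from $B$. The rest of the right side is still the only geodesic from $B'$.
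We obtain a slice of tilt $2$, and the two operations are mutually inverse.
\end{proof}
When $w$ has tilt $2$ and is at level $k+1$, we put $\Cp(w)$ at level $k$, so that the apex keeps
its level.

\section{Bijections between slices and ternary trees}\label{sec:trees}
We say that a proper letter $\sigma$ \emph{splits} into proper letters
$\sigma_1,\ldots,\sigma_m$, at specified levels, if the inner corners of $\sigma$ are identified
with those of the $\sigma_i$ in such a way that the lowest level of an inner corner is the same on
both sides, and is reached by the same corners. The pieces then determine the depth of $\sigma$
and the inner corners at its apex.

We prove that reduced letters and irreducible letters both admit the following two decompositions.
\begin{description}
\item[(D1)] Proper descending letters are in bijection with pairs of flat letters. A letter at
level $0$ splits into the corresponding pair at levels $0,-1$.
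\item[(D2)] Flat letters, except for one called the \emph{atom}, are in bijection with triples of
flat letters. A letter at level $0$ splits into the corresponding triple at levels $1,0,-1$.
\end{description}

\subsection{From reduced slices to ternary trees}
Let $\cW_j$ be the set of reduced words of tilt $j$ whose base visits no vertex twice. For
$j\leq2$, the letter $\Cp(w)$ is reduced if and only if $w\in\cW_j$. Let $\cU$ be the set of words
of $\cW_0$ in which no base corner is lower than the first one.

\begin{lemma}\label{lem:split}
For $j\geq1$ there is a bijection $w\mapsto(w',w'')$ from $\cW_j$ to $\cW_0\times\cW_{j-1}$. If
$w,w',w''$ are at levels $k,k,k-1$, the corners of $w$ are identified with those of $w'$ and
$w''$, with the same levels.
\end{lemma}
\begin{proof}
Let $r$ be the first letter of $w$ that ends below level $k$. Then
\begin{equation}\label{eq:first}
w=y\,r\,w'',\qquad y\in\cU,\quad r\text{ reduced and descending},\quad w''\in\cW_{j-1}.
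\end{equation}
Conversely, every such product is in $\cW_j$. Indeed, suppose that a base corner of $y$ and a base
corner of $w''$ are at the same vertex. This vertex has level at least $k$, whereas $r$ ends at
level $k-1$, which contradicts Lemma~\ref{lem:glue}(b). So $w$ is equivalent to the pair $(y,r)$
together with $w''$.

By Lemma~\ref{lem:cap}, either $r=\dd$ or $r=\Cp(x)$ for a unique $x\in\cW_1$. Set
\begin{equation}\label{eq:last}
w'=y\quad\text{if }r=\dd,\qquad\qquad w'=x\,\uu\,y\quad\text{if }r=\Cp(x).
\end{equation}
The word $x\,\uu\,y$ is in $\cW_0$, again by Lemma~\ref{lem:glue}(b): the base corners of $y$ have
level at least $k$, whereas $\uu$ starts at level $k-1$. Conversely, a word of $\cW_0\setminus\cU$
is written uniquely as $x\,\uu\,y$ with $x\in\cW_1$ and $y\in\cU$, by cutting it after its last
visit to level $k-1$. Hence $(y,r)\mapsto w'$ is a bijection onto $\cW_0$.

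Finally, the corners of $w$ are the corners of $y$, the inner corners of $r$, and the corners of
$w''$. If $r=\Cp(x)$, the inner corners of $r$ are the corners of $x$. No level is changed.
\end{proof}

\begin{prop}\label{prop:red}
Reduced letters satisfy \textup{(D1)} and \textup{(D2)}, the atom being the single loop.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cap}, the reduced flat letters correspond to $\cW_0$, and the proper reduced
descending letters correspond to $\cW_1$. Lemma~\ref{lem:split} gives $\cW_1\simeq\cW_0^2$, which
is (D1). The only reduced flat letter of depth $0$ is the single loop. The others correspond to
$\cW_2$, a letter at level $0$ giving a word at level $1$ with the same apex, at the same level.
Two applications of Lemma~\ref{lem:split} give $\cW_2\simeq\cW_0^3$, which is (D2).
\end{proof}

\subsection{From irreducible slices to ternary trees}
A triangulated map has no loop and no cycle of length $2$. So triangulated flat letters have depth
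at least $1$, and proper triangulated descending letters have depth at least $2$. By
Lemma~\ref{lem:cap}, the triangulated flat letters are the $\Cp(v)$ with $v$ triangulated of width
$2$ and tilt $2$. (The added edge joins levels that differ by $2$, so it is not parallel to another
edge.)

Let $\tau$ be a proper triangulated letter and $s=\Cp(v)$ a triangulated flat letter. Call
$C,B,X,B'$ the successive base vertices of $\tau v$. Add an edge $e=BB'$ closing the triangle
$BXB'$, and call the resulting map $\tau*s$. It is triangulated, and it is the union of $\tau$ and
$s$.
\begin{itemize}
\item If $\tau$ is flat, take $CB$ as base, and let the right side start with $B,B'$.
\item If $\tau$ is descending, take as base the first edge of the left side, and let the right
side start with $C,B,B'$.
\end{itemize}

\begin{lemma}\label{lem:star}
The mapping $(\tau,s)\mapsto\tau*s$ is a bijection onto the proper triangulated descending letters
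in the first case, and onto the triangulated flat letters of depth at least $2$ in the second.
At level $0$, the letter $\tau*s$ splits into $(\tau,s)$ at levels $(0,-1)$ in the first case and
$(1,-1)$ in the second. It is irreducible if and only if $\tau$ and $s$ are.
\end{lemma}
\begin{proof}
In $\tau v$, give the levels $0,-1,-2$ to $B,X,B'$. The left side contains a vertex $A$ of level
$0$: it is $C$ in the first case, and the vertex after $C$ in the second, where $C$ has level $1$.
The right side of $\tau$ has positive length, so $A\neq B$ by (S3).

Add $e$, keeping the level of the apex. Then $B$ drops to level $-1$, and its only geodesic is $e$
followed by the old right side. The other vertices of level at most $0$ keep their level, because
they cannot gain by going through $B$. In particular the left side from $A$ is still a geodesic.
In the second case $C$ drops to level $0$. Its geodesics must use $e$, so they start with the
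unique edge $CB$. Hence $\tau*s$ is a letter of the announced type. Its apex is that of $\tau v$,
which gives the splitting.

Conversely, let $\sigma$ be a letter of one of the two types, at level $0$. Let $C,B,B'$ be the
first three vertices met along its base and right side in the first case, and along its right side
in the second. They have levels $0,-1,-2$. Let $BXB'$ be the inner face incident to $e=BB'$. By
(S2), $X$ has level $-1$. Delete $e$. By (S2) again, $B$ rises, and it rises exactly to level $0$,
because it is adjacent to $X$. In the first case $C$ stays at level $0$. In the second it loses its
only geodesic and rises to level $1$, so the old base followed by the old left side is a geodesic
from $C$. We thus obtain a triangulated slice with base $C,B,X,B'$. By Fact~\ref{fact:words} it
factors uniquely as $\tau v$, with $v$ of width $2$ and tilt $2$. In the first case $\tau$ is flat.
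In the second it is descending, and $\tau\neq\dd$ since the left side does not start with $CB$.
This inverts the construction.

It remains to see that every 3-cycle of $\tau*s$ lies in $\tau$ or in $s$. Let $\gamma$ be the path
zipped in $\tau v$. As in Lemma~\ref{lem:glue}, any other 3-cycle consists of an arc of length $2$
in $\tau$ that leaves $\gamma$, and of an edge of $s$ outside $\gamma$ with both ends on $\gamma$.
This edge is not in $v$, so it is $e$. Then $B'$ is the third vertex of the right side of $\tau$,
and the arc provides a second geodesic from $B$ in $\tau$, contrary to (S2).
\end{proof}

\begin{prop}\label{prop:irr}
Irreducible letters satisfy \textup{(D1)} and \textup{(D2)}, the atom being the single triangle.
The inner faces of a letter are those of its pieces.
\end{prop}
\begin{proof}
The first case of Lemma~\ref{lem:star} is (D1). The only irreducible flat letter of depth $1$ is
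the triangle. To the others apply the second case, and then apply (D1) to $\tau$.
\end{proof}

\subsection{Matching the trees}
Every piece has positive size and sizes add up, so the iteration of (D2) terminates. In both
families it yields a bijection between flat letters and ternary trees, with one atom at each leaf.
By (D1), proper descending letters correspond to pairs of ternary trees. Label the root of the tree
by $0$ (the two roots of a pair by $0$ and $-1$), and label the children of a node labelled $k$ by
$k+1,k,k-1$. Let $m$ be the smallest label of a leaf.

A loop at level $k$ has one inner corner, at level $k$. A triangle at level $k$ has a unique lowest
inner corner, at level $k-1$; we call it the \emph{distinguished corner} of that face. Since
(D1) and (D2) are splittings, induction gives the following.
\begin{itemize}
\item A reduced letter has depth $-m$. Its inner corners correspond to the leaves, and those at
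the apex to the leaves labelled $m$.
\item An irreducible letter has depth $1-m$. Its inner faces correspond to the leaves, and its
inner corners at the apex are the distinguished corners of the leaves labelled $m$.
\end{itemize}
Let $F$ send a proper reduced letter to the irreducible letter having the same tree or pair of
trees, and set $F(\uu)=\uu$, $F(\dd)=\dd$. We have proved:

\begin{prop}\label{prop:core}
The mapping $F$ is a bijection from reduced letters to irreducible letters, and for every proper
letter $\sigma$:
\begin{description}
\item[(P)] $F(\sigma)$ has the same tilt, the same size and the same number of inner corners at the
apex as $\sigma$, and its depth is larger by one.
\end{description}
Moreover each inner corner of $\sigma$ is matched with an inner face of $F(\sigma)$. The corner is
at the apex if and only if the face is incident to the apex, in which case its distinguished corner
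is at the apex.
\end{prop}

\section{Bijection between reduced maps and irreducible maps}\label{sec:reduced}
\subsection{Rooted maps as specific words}
Denote by $\cL_{p,c}$ the set of rooted inner-loopless maps of outer degree $p$ and size $c$.
Denote by $\cT_{p,c}$ the set of rooted triangulated maps of outer degree $p+2$ and size $c$ whose
root vertex has a single outer corner.

A rooted map is the same thing as a slice whose two sides have length $0$, the apex being the root
vertex. At level $0$, the levels are the distances to the root vertex. A word of tilt $0$ is of this
kind if and only if no vertex is lower than $A$. With Fact~\ref{fact:words} and
Lemma~\ref{lem:glue}, this gives two identifications.
\begin{itemize}
\item The maps of $\cL_{p,c}$ are the words of $p$ inner-loopless letters, of tilt $0$ and size $c$,
in which, at level $0$, all base corners and all apexes of proper letters have level at least $0$.
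\item The maps of $\cT_{p,c}$ are the products $\uu\,w\,\dd$, where $w$ is a word of $p$ triangulated
letters, of tilt $0$ and size $c$, in which, at level $1$, all base corners have level at least $1$
and all apexes of proper letters have level at least $0$.
\end{itemize}
For the second one, note that the profile starts with $0,1$ and ends with $1,0$. So the first
letter is $\uu$, and the last one is a triangulated descending letter of depth $1$, which can only
be $\dd$.

\subsection{The bijection}
For a rooted reduced map $M=\sigma_1\cdots\sigma_p$, define
\begin{equation}\label{eq:Phi}
\Phi(M)=\uu\,F(\sigma_1)\cdots F(\sigma_p)\,\dd .
\end{equation}

\begin{thm}\label{thm:reduced}
For $p,c\geq0$, the mapping $\Phi$ is a bijection from the reduced maps of $\cL_{p,c}$ to the
irreducible maps of $\cT_{p,c}$. If $M$ has profile $(h_0,\ldots,h_p)$, then $\Phi(M)$ has profile
$(0,h_0+1,\ldots,h_p+1,0)$. The two maps have the same number of inner corners at the root vertex.
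\end{thm}
\begin{proof}
Since $F$ preserves tilts, the base of $F(\sigma_i)$ in $\Phi(M)$ is one level above the base of
$\sigma_i$ in $M$. If $\sigma_i$ is proper, then by (P) the apexes of $\sigma_i$ and $F(\sigma_i)$
are at the same level. So $F$ matches the conditions in the two identifications above, and by
Lemma~\ref{lem:glue}(a) it matches reduced maps with irreducible maps. In both maps, the inner
corners at the root vertex are those at the apexes of the proper letters whose apex has level $0$.
Their numbers agree by (P).
\end{proof}

\begin{remark}
Take the profile $(0,1,0)$ and $c=2n\geq4$. Then $M$ is a non-separable map with $n$ edges in which
the root edge has been doubled, and $\Phi(M)$ is an irreducible triangulation of the 4-gon with
$n+3$ vertices. This is the equinumerosity proved by the first bijection of~\cite{Fu10}.
\end{remark}

\section{Bijection between loopless maps and triangulations}\label{sec:loopless}
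\subsection{Decomposing letters into cores and components}
We use two classical decompositions, whose parallel form was noticed in~\cite{Fu10}.

\begin{fact}[\cite{Tu63,Tu62}]\label{fact:cores}
Consider maps whose outer contour is a simple cycle.
\begin{itemize}
\item Each inner-loopless map is obtained in a unique way from a reduced map, its \emph{core}, by
attaching a rooted loopless map (possibly the vertex-map) in each inner corner.
\item Each triangulated map is obtained in a unique way from an irreducible map, its \emph{core},
by filling each inner face with a rooted triangulation (possibly the triangle), rooted at a corner
of that face fixed in advance.
\end{itemize}
\end{fact}
A path between two vertices of the core that enters a component can be made strictly shorter. So a
map is a letter if and only if its core is, with the same tilt and depth.

\subsection{The bijection}
\begin{prop}\label{prop:letters}
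The mapping $F$ extends to a bijection from inner-loopless letters to triangulated letters that
satisfies \textup{(P)}.
\end{prop}
\begin{proof}
We use induction on the size $c$. Assume that $F$ is built in all sizes smaller than $c$.

For $2n<c$ we first define a bijection $G$ from rooted loopless maps with $n$ edges to rooted
triangulations with $2n+1$ inner faces, such that a root vertex of degree $k$ becomes a root vertex
with $k+1$ inner corners. The vertex-map is sent to the triangle. Let $n\geq1$.
\begin{itemize}
\item Deleting the base, and rooting at the apex, is a bijection from inner-loopless descending
letters of depth $1$ and size $2n$ to rooted loopless maps with $n$ edges. The number of inner
corners at the apex becomes the root degree.
\item A proper triangulated descending letter of depth $2$ is a triangulated 4-gon in which $A$ is
not adjacent to $O$. Add the edge $AO$ so as to close the triangle $ABO$, and root at $O$. This is
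a bijection from such letters of size $2n$ to rooted triangulations with $2n+1$ inner faces, and it
adds one inner corner at $O$.
\end{itemize}
By (P), $F$ matches these two sets of letters, and we let $G$ be the composite bijection.

Now let $\sigma$ be a proper inner-loopless letter of size $c$, with core $\kappa$. For each inner
corner of $\kappa$, with attached map $N$, fill the matching face of $F(\kappa)$ with $G(N)$, rooted
at the distinguished corner. This defines $F(\sigma)$. Cores have positive size, so on both sides
only components with $2n<c$ occur, and Fact~\ref{fact:cores} shows that $F$ is a bijection in size
$c$. A component with $n$ edges adds $2n$ to the size on both sides. If it has root degree $k$ and
is attached at the apex, it adds $k$ inner corners at the apex on both sides, by the last assertion
of Proposition~\ref{prop:core}. The other components add none. Hence (P) holds.
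\end{proof}

Formula~\eqref{eq:Phi} now defines $\Phi$ on all rooted inner-loopless maps.

\begin{thm}\label{thm:main}
For $p,c\geq0$, the mapping $\Phi$ is a bijection from $\cL_{p,c}$ to $\cT_{p,c}$ such that:
\begin{enumerate}
\item[(a)] if $M$ has profile $(h_0,\ldots,h_p)$, then $\Phi(M)$ has profile
$(0,h_0+1,\ldots,h_p+1,0)$;
\item[(b)] $M$ and $\Phi(M)$ have the same number of inner corners at the root vertex;
\item[(c)] $M$ is reduced if and only if $\Phi(M)$ is irreducible.
\end{enumerate}
\end{thm}
\begin{proof}
The proof of Theorem~\ref{thm:reduced} uses only (P), so it gives the bijectivity, (a) and (b).
Item (c) holds because $\Phi$ extends the bijection of that theorem.
\end{proof}

For $p=1$ and $c=2n+1$, the map $M$ is a loop surrounding a rooted loopless map with $n$ edges, and
$\Phi(M)$ is a rooted triangulation with $n$ inner vertices. We recover the second bijective theorem
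of~\cite{Fu10}, and (b) is the refinement of~\cite{Wo80}. If no two consecutive entries of the
profile are equal, then $M$ has no loop at all. The profile $(0,1,\ldots,k,\ldots,1,0)$ gives:

\begin{cor}\label{cor:geod}
For $k\geq1$ and $n\geq0$, the following rooted maps are in bijection:
\begin{itemize}
\item loopless maps with $n+k$ edges and outer degree $2k$, in which the outer corner opposite to
the root corner is at distance $k$ from the root vertex;
\item triangulated maps with $2n$ inner faces and outer degree $2k+2$, in which the outer corner
opposite to the root corner is at distance $k+1$ from the root vertex.
\end{itemize}
\end{cor}

\subsection{Annular maps and pointed maps}
An \emph{annular map} is a map on the sphere with two distinguished faces, its \emph{boundaries},
each having a marked corner. The other faces are inner. Its \emph{separating girth} is the smallest
length of a cycle that separates the boundaries. A \emph{pointed map} is a rooted map with a marked
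vertex; its \emph{profile} lists the distances from the marked vertex to the outer corners.

The \emph{cover} of such a map is its lift to the universal cover of the sphere punctured at the two
boundaries, or at the outer face and the marked vertex. In the latter case the marked vertex lifts to
a single vertex of infinite degree. We call a map \emph{essentially inner-loopless} if every loop of
its cover is incident to a boundary, and \emph{essentially triangulated} if its cover is simple and
its inner faces are triangles. When the separating girth is at least $3$, closed walks of length at
most $2$ lift to closed walks, so these conditions can be read on the map itself.

To \emph{wrap} a slice of positive width and tilt $j$, identify $A$ with $B$ and zip the two sides
until one is exhausted. If $j\neq0$, the $|j|$ remaining edges bound a new face, the \emph{hole}.

\begin{fact}[{\cite[Sections~7 and~9.3]{BG14}, \cite[Section~2.2]{Bo19}}]\label{fact:wrap}
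Let $p,q,\ell\geq1$.
\begin{itemize}
\item Wrapping is a bijection from slices of width $p$ and tilt $0$ to pointed maps of outer degree
$p$. The apex becomes the marked vertex, and distances to it are preserved.
\item Wrapping is a bijection from slices of width $p$ and tilt $\ell$ to rooted maps of outer degree
$p$ with a hole of degree $\ell$ whose contour is a shortest cycle separating it from the outer face.
\item Wrap a slice of width $p$ and tilt $\ell$ and a slice of width $q$ and tilt $-\ell$, and glue
the two holes together in one of the $\ell$ possible ways. Each annular map with boundaries of degrees
$p,q$ and separating girth $\ell$ is obtained exactly once.
\end{itemize}
\end{fact}

\begin{thm}\label{thm:annular}
In each of the following two settings, there is a bijection from essentially inner-loopless maps with
$c$ inner corners to essentially triangulated maps with $c$ inner faces.
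\begin{enumerate}
\item[(a)] Annular maps with boundaries of degrees $p,q$ and separating girth $\ell$, on both sides,
for any $p,q,\ell\geq1$.
\item[(b)] Pointed maps with profile $(h_0,\ldots,h_p)$ on the first side and
$(h_0+1,\ldots,h_p+1)$ on the second, for any $p\geq1$ and positive $h_i$. Here the degree of the
marked vertex is preserved.
\end{enumerate}
\end{thm}
\begin{proof}
By construction, the cover of a wrapped slice $w$ is the bi-infinite product $\cdots www\cdots$,
which is an increasing union of powers of $w$. By Lemma~\ref{lem:glue}(a), the wrapped slice is
essentially inner-loopless, or essentially triangulated, if and only if each letter of $w$ is
inner-loopless, or triangulated.

(a) The contour of the hole lifts to an infinite path. Every finite part of this path lies on a side
of a power of $w$, so it is a geodesic. As in Lemma~\ref{lem:glue}, gluing two simple covers along
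such a path creates no multiple edge, and the gluing has no effect on loops. Thus the two families are
encoded by two words, of widths $p,q$ and tilts $\ell,-\ell$, and one of $\ell$ gluings. The letters are
inner-loopless for the first family and triangulated for the second. Apply $F$ to each letter.

(b) Apply $F$ to each letter of the word of tilt $0$, keeping the levels of the base. The apex of a word
is strictly below all its base corners exactly when the lowest apex of a proper letter is, and they then
coincide. By (P), $F$ lowers the apex of each proper letter by one. So the words whose apex is at least
one level below the whole base correspond to the words whose apex is at least two levels below it, and
each distance from the apex to the base grows by one. The degree of the marked vertex is the number of
inner corners at the apex, which is preserved by (P).
\end{proof}

\subsection{Counting loopless maps}
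An explanation of~\eqref{eq:an} by trees, for loopless maps, was asked for in~\cite{Fu10}. Bernardi and
Fusy~\cite{BF12} derive the formula from the generating function of their mobiles. Our decompositions
give it directly, without going through triangulations. Let $\alpha=1+t\alpha^4$ be the series of
quaternary trees, and let $\xi$ be the series in $t$ without constant term such that
$\xi/(1+\xi+\xi^2)=\alpha-1$.

\begin{prop}
\textup{(a)} Rooted loopless maps with $n$ edges are in $1$-to-$(n+1)$ correspondence with pairs of
quaternary trees having $n$ nodes in total.

\textup{(b)} Each family of Corollary~\ref{cor:geod}, counted with weight $t^n$, has generating function
$$\alpha^k\,\frac{(1-\xi^2)(1-\xi^{k+3})}{(1-\xi^3)(1-\xi^{k+2})}.$$
\end{prop}
\begin{proof}
In this proof $\cW_j$ is the set of all loopless words of tilt $j$, the subset $\cU\subset\cW_0$ is
defined as before, and $\cR$ is the set of loopless descending letters. The
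factorizations~\eqref{eq:first} and~\eqref{eq:last} give
$\cR\setminus\{\dd\}\simeq\cW_1\simeq(\cU\times\cR)^2$.

Next, $\cU\simeq\cR$. Send $\varepsilon$ to $\dd$. Any other word of $\cU$, put at level $k$, is either
$\uu\,x$, or $\Cp(v)\,y$ with $v\in\cW_2$ and $y\in\cU$. Send it to $\Cp(x)$ in the first case and to
$\Cp(v\,\uu\,y)$ in the second, at level $k+1$. The words $x$ are those of $\cW_1$ whose base stays at
level at least $k$. The words $v\,\uu\,y$ are all the others, cut after their last visit to level $k-1$.
So this is a bijection. It discards one corner, of level $k$, and keeps the lowest level of the other
corners.

Altogether $\cR\setminus\{\dd\}\simeq\cR^4$. A letter at level $k$ gives letters at levels
$k+1,k,k,k-1$, and two corners are discarded, at levels $k$ and $k-1$. Hence the letters of $\cR$ of size
$2n$ correspond to quaternary trees with $n$ nodes.

(a) By Fact~\ref{fact:wrap}, the products of two letters of $\cR$, of total size $2n$, wrap into the rooted
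loopless maps with $n+2$ edges whose outer face and hole both have degree $2$. Collapse the hole into a marked
edge. We obtain a loopless map with $n$ edges whose root edge has been doubled, with one of its $n+1$ edges
marked. The number of pairs of trees is $\frac{2}{4n+2}\binom{4n+2}{n}=(n+1)a_n$.

(b) Let $R_k$ be the series of $\dd$ and of the proper letters of $\cR$ of depth at most $k$, with weight
$t^n$ in size $2n$. Then $R_0=1$ and $R_k=1+tR_{k+1}R_k^2R_{k-1}$ for $k\geq1$, which determines all the
$R_k$. The solution has the form familiar from triangulations~\cite{Gu15}: with $u_i=1-\xi^i$,
$$R_k=\alpha\,\frac{u_{k+1}u_{k+3}}{u_{k+2}^2}.$$
This is checked from the identity $\alpha u_{k+1}u_{k+3}=u_{k+2}^2+(\alpha-1)u_ku_{k+4}$, which holds for
$k\geq0$ because $\alpha=(1+\xi)^2/(1+\xi+\xi^2)$. The loopless maps of Corollary~\ref{cor:geod} are the
words $\uu^k r_k\cdots r_1$ with $r_i\in\cR$ of depth at most $i$. Their series is $R_k\cdots R_1$, and the
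product telescopes.
\end{proof}

\begin{remark}
Two natural strengthenings of our results are false.

First, no bijection can preserve the distances to all inner vertices, even up to an additive constant. A
path with $n$ edges has a vertex at distance $n$ from its end. A triangulation with $n\geq1$ inner vertices
is 3-connected, so its diameter is at most $(n+4)/3$.

Second, Theorem~\ref{thm:annular}(a) has no analogue for three boundaries. The tetrahedron is a simple
triangulation with three boundaries of degree $3$ and one inner face. In a map with three boundaries of
degree $3$ and one inner corner, the inner face is bounded by a loop. Removing that loop leaves a boundary
of degree $2$, so some cycle of length at most $2$ separates two boundaries.

One strengthening remains open. Our bijection is recursive, and Lemma~\ref{lem:split} cuts the map and glues
the pieces in a different order. We do not claim that it agrees in the smallest cases with the bijections
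of~\cite{Wo80,Fu10,Fa18}. It would be interesting to prove Theorem~\ref{thm:main} by a local rule on
orientations, as is done in~\cite{Fu10} for non-separable maps.
\end{remark}

\end{document}
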